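\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{IntroTheorem}{Theorem}
\newtheorem{IntroCor}[IntroTheorem]{Corollary}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\bL}{\overline{L}}
\newcommand{\bW}{\overline{W}}
\newcommand{\Fl}{\mathrm{Fl}_3}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Homogeneity for K\"ahler--Einstein submanifolds]
{Homogeneity for K\"ahler--Einstein submanifolds with a torus action}
\author{Claude}
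\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Loi--Zedda conjecture, that a compact K\"ahler--Einstein
submanifold of complex projective space is homogeneous, for manifolds with an
effective action of a torus of dimension at least two such that no four weights
at a fixed point are coplanar. There is no restriction on the dimension or
codimension. Besides toric manifolds, for which the conjecture was known, this
covers all torus actions of complexity one and all smooth torus-invariant
subvarieties of simply laced flag manifolds.
\end{abstract}
\maketitle

\section*{Introduction}

A complex submanifold of projective space inherits a K\"ahler metric from the
Fubini--Study metric, and it is an old question when this metric is Einstein.
Call a K\"ahler metric \emph{projectively induced} if it is pulled back along a
holomorphic immersion into some $\P^N$. Every flag manifold $G/P$ has a
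projectively induced K\"ahler--Einstein metric~\cite{Ta}. The conjecture of Loi
and Zedda~\cite[Conjecture~4.2]{LZ}, in its compact
form~\cite[Conjecture~1.1]{DS}, says that there are no other compact examples.

This holds for curves by Calabi~\cite{Ca}, in codimension at most two by Smyth,
Chern, and Tsukada~\cite{Sm,Ch,Ts}, and for complete intersections by
Hano~\cite{Ha}. Hulin~\cite{Hul} showed that every compact example is Fano.
Recently Caib\u{a}r and Loi~\cite{CL} settled dimension two and Lee~\cite{Lee}
settled dimension three. Following work of Di Scala and Sombra~\cite{DS},
Huang~\cite{Hua} proved the conjecture for toric manifolds of any dimension.
We treat much smaller tori.\medskip

\noindent{\bf Definition.}
An effective action of an algebraic torus $T$ of dimension at least two on a
projective manifold $X$ is \emph{sparse} if, at each fixed point $x$, no
two-dimensional linear space contains four of the weights of $T_xX$. Weights
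are counted with multiplicity, and zero weights are included.

\begin{IntroTheorem}\label{T:main}
A compact projectively induced K\"ahler--Einstein manifold that admits a sparse
torus action is a flag manifold with a homogeneous metric.
\end{IntroTheorem}

In dimension $n\geq3$, an effective action of a torus of dimension $n$ or $n-1$
is sparse. We obtain a classification for actions of complexity at most one.
Write $Q^k$ for the smooth quadric of dimension $k$ and $\Fl$ for the manifold
of complete flags in $\C^3$.

\begin{IntroCor}\label{C:one}
Let $X$ be a compact projectively induced K\"ahler--Einstein manifold of
dimension $n$ whose group of holomorphic isometries has rank at least $n-1$.
Then $X$ is a product of projective spaces and at most one further factor,
which is $Q^3$, $Q^4$, or $\Fl$.
\end{IntroCor}

Sparse actions may have arbitrarily large complexity. The next statement
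applies, for instance, to smooth Schubert and Richardson varieties and to
connected regular semisimple Hessenberg varieties.

\begin{IntroCor}\label{C:ADE}
Let $G$ be a simply laced semisimple group and $X\subset G/P$ a smooth
subvariety invariant under a maximal torus. If some immersion of $X$ into a
projective space induces an Einstein metric, then $X$ is a flag manifold.
\end{IntroCor}

We do not prove the conjecture without a symmetry hypothesis. We also point out
that what we prove directly is that the manifold of Theorem~\ref{T:main} is
rational and has nef tangent bundle. The last step is the recent theorem of
Jiang and Li~\cite{JL} that settles the Campana--Peternell conjecture.

The Einstein equation implies that certain polar maps are unramified. Unlike
the equation itself, this property passes to fixed loci of subtori. For toric
manifolds it is the generalized Einstein condition of Di Scala and
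Sombra~\cite{DS}, and the idea of restricting it to invariant submanifolds is
theirs. Since fixed loci need not be Einstein, the results of~\cite{CL,Lee} do
not apply to them, and most of our work goes into classifying those of
dimension at most three. As in the classifications of polar Cremona
transformations~\cite{Do,BRS}, we examine separately the factors that the polar
map contracts. The same polar maps, and scaling limits like the one in
Section~\ref{S:threefolds}, appear in Lee's proof~\cite{Lee}.

In Section~\ref{S:polar} we define unramified immersions and give examples.
Section~\ref{S:basics} contains their general properties and deduces
Theorem~\ref{T:main} and its corollaries from the classification in low
dimension. That classification occupies the remaining sections. We treat curves
and surfaces in Section~\ref{S:surfaces}, obtain fibrations from contracted
components in Section~\ref{S:contracted}, and finish with threefolds in
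Section~\ref{S:threefolds}.\medskip

\noindent{\bf Notation.}
Manifolds are connected and varieties are irreducible. A bar denotes the
complex conjugate manifold, bundle, or map. A torus acts \emph{isometrically}
if its maximal compact subgroup does. A prime divisor in a product of two
varieties is \emph{mixed} if it dominates both factors.

\section{Einstein metrics and polar maps}\label{S:polar}

Let $X$ be a compact complex manifold of dimension $n$, immersed in $\P^N$ by
sections $s_0,\dots,s_N$ of a line bundle $L$. Then $L$ is ample. Write $z$ for
points of $X$ and $w$ for points of $\bX$, and set
\[
  P(z,w)\ :=\ \sum_{i=0}^N s_i(z)\,\overline{s}_i(w)
  \ \in\ H^0(X\times\bX,\,L\boxtimes\bL)\,.
\]
Its divisor $D$ is the \emph{polar divisor}. It is disjoint from the diagonal
$\Delta:=\{(z,\bar z)\}$. A prime divisor disjoint from $\Delta$ contains no
fiber of either projection, and in particular it is mixed.

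For a meromorphic function $U(z,w)$, write
\[
  H(U)\ :=\ \Bigl(\frac{\partial^2\log U}{\partial z_i\,\partial w_k}\Bigr)\,.
\]
If $U$ has a zero or pole along a mixed divisor with local equation $g$, then
$H(U)$ has a double pole there, with leading term proportional to
$\partial_zg\otimes\partial_wg/g^2$.

The matrix $H:=H(P)$ defines a pairing of $T_X$ with $T_{\bX}$ that is
holomorphic outside $D$, and its restriction to $\Delta$ is the induced metric.
It is also the Jacobian matrix of the \emph{polar map}
$z\mapsto\partial_w\log P(z,w)$.

\begin{definition}
The immersed manifold $X$ is \emph{unramified} if $H$ is nondegenerate at every
point outside $D$.
\end{definition}

The following is a weak form of the polarized Einstein
equation~\cite[Lemma~2.1]{Lee}.

\begin{proposition}\label{P:einstein}
If the induced metric is Einstein, then $X$ is unramified.
\end{proposition}

\begin{proof}
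The Einstein equation says that $H(\det H)=-\lambda H$ along $\Delta$ for a
constant $\lambda$. As $\Delta$ is maximally totally real, this holds on
$X\times\bX$. A component of the zero divisor of $\det H$ misses $\Delta$, so
it is mixed and $H(\det H)$ has a pole along it. Hence it lies in $D$.
\end{proof}

\begin{example}[Projective spaces]
For $\P^n$ we have $P=1+z\cdot w$ and $\det H=P^{-n-1}$.
\end{example}

\begin{example}[The flag threefold]\label{Ex:flag}
For the Segre embedding of $\Fl\subset\P^2\times\P^2$ we have $P=f_1f_2$, where
$f_1$ and $f_2$ are pulled back from the two planes. Here $\det H$ is a
constant multiple of $(f_1f_2)^{-2}$, and the polar map contracts both factors.
\end{example}

\begin{example}[A blown-up plane]
Set $x=z_1w_1$ and $y=z_2w_2$. The polynomial $P=(1+x)(1+x+y)$ comes from an
embedding of the blowup of $\P^2$ at a point. It is not unramified, as
\[
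  \det H\ =\ \frac{2+2x+y}{(1+x)(1+x+y)^3}\,.
\]
\end{example}

\section{Unramified immersions}\label{S:basics}

From now on $X$ is unramified.

\subsection{Fixed loci}

\begin{lemma}\label{L:fixed}
Let $Y$ be a component of the fixed locus of a compact group $K$ of holomorphic
isometries of $X$. Then $Y$ is unramified.
\end{lemma}

\begin{proof}
The diagonal action of $K$ on $X\times\bX$ is holomorphic. It preserves $H$
along $\Delta$, and therefore everywhere. At a point $(z,w)$ of $Y\times\bY$
outside $D$, the form $H$ is thus an invariant perfect pairing between
representations of $K$. It restricts to a perfect pairing of their invariant
subspaces $T_zY$ and $T_w\bY$.
\end{proof}

Suppose that a torus $T$ acts effectively and isometrically on $X$, and let
$S\simeq\C^*$ be a one-parameter subgroup. By Bia{\l}ynicki-Birula~\cite{BB},
one component $Y$ of its fixed locus, the \emph{source}, attracts a dense open
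set $X^\circ$, and the limit map
\[
  \rho\colon X^\circ\longrightarrow Y\,,\qquad
  \rho(z)\ =\ \lim_{\tau\to0}\tau z\,,
\]
is a $T$-equivariant Zariski locally trivial bundle of affine spaces. The
source is unramified by Lemma~\ref{L:fixed}, and $X$ is rational if $Y$ is.
The weights at a fixed point span a space of dimension $\dim T$. So if
$\dim T\geq n-1$, then the quotient of $T$ that acts effectively on $Y$ has
dimension at least $\dim Y-1$.

\subsection{Components of the polar divisor}

Let $D_j$ be the components of $D$, and let $f_j$ be a section of $\calO(D_j)$
with divisor $D_j$. Write $D_{j,w}\subset X$ and $D_{j,z}\subset\bX$ for its
slices, and $L_j$ for the class of $D_{j,w}$. There are integers $m_j>0$ and
$p_j$ with
\[
  D\ =\ \sum m_jD_j\qquad\mbox{and}\qquad
  \operatorname{div}(\det H)\ =\ -\sum p_jD_j\,.
\]
The \emph{pole orders} $p_j$ are not assumed positive. Since $\det H$ is a
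rational section of $K_X\boxtimes K_{\bX}$, we have numerical equivalences
\begin{equation}\label{Eq:classes}
  L\ \equiv\ \sum m_jL_j\qquad\mbox{and}\qquad -K_X\ \equiv\ \sum p_jL_j\,.
\end{equation}

Suppose for this paragraph that $X$ is rational. Then
$\calO(D_j)=L_j\boxtimes L_j'$ for some $L_j'$. This bundle is topologically
trivial on $\Delta$, so $L_j'=\bL_j$. The map $z\mapsto D_{j,z}\in|\bL_j|$ is a
nonconstant morphism defined by sections of $L_j$, so $L_j$ is nef and nonzero.
Let
\[
  \pi_j\colon X\longrightarrow W_j
\]
be its Stein factorization. It contracts exactly the curves of $L_j$-degree
zero, and $D_j$ is the preimage of a divisor in $W_j\times\bW_j$.

We next describe $H$ near a component $D_j$. Put $f=f_j$. At a general point of
$D_j$ the covectors $\partial_zf$ and $\partial_wf$ are nonzero, and the matrix
$(f_{z_iw_k})$ pairs their kernels. This pairing $\Lambda$ is the \emph{Levi
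form}, and its rank $r_j$ is the \emph{rank} of $D_j$. Its left kernel $N$ is
the kernel of the differential of the rational map $z\mapsto[\partial_wf(z,w)]$
on $D_{j,w}$, and symmetrically for its right kernel $N'$. Thus the polar map
sends $D_{j,w}$ to a set of dimension $r_j$ at infinity. We call $D_j$
\emph{contracted} if $r_j<n-1$.

Let $\theta$ be the restriction of the $1$-form $\partial_zf$ to $D_j$. Its
kernel is $\ker\partial_zf\oplus\ker\partial_wf$, on which $d\theta$ is given
by $\Lambda$. So $N\oplus N'$ is the characteristic distribution of $\theta$.
By the Pfaff--Darboux theorem it is integrable, and locally $\theta$ is a
multiple of the pullback of a contact form on the space of leaves. A
submanifold with tangent spaces $N\oplus N'$ is locally a product, and here its
factors are fibers of the two rational maps above. Hence the closure of a
general leaf is a product $A\times B$ of subvarieties of dimension $n-1-r_j$,
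which we also call a \emph{leaf}. The leaves form an algebraic family of
dimension $2r_j+1$.

On a leaf, the direction of $\partial_zf(a,b)$ is independent of $b\in B$. We
may therefore write $\partial_zf=\alpha\,\eta$, where $\eta$ is a conormal
vector field along $A$ and $\alpha$ is a function on $A\times B$. The
\emph{residual} of the leaf is
\[
  U\ :=\ \alpha^{m_j}\prod_{i\neq j}f_i^{m_i}\big|_{A\times B}\,.
\]
We call $D_j$ \emph{degenerate} if $\det H(U)$ vanishes identically on a
general leaf, and \emph{ordinary} otherwise. A component that is not contracted
is ordinary.

\begin{lemma}\label{L:pole}
We have $p_j\leq r_j+2$, with equality if and only if $D_j$ is ordinary. In
that case $H^{-1}$ has no pole along $D_j$.
\end{lemma}

\begin{proof}
Near a general point of $D_j$ choose coordinates $(z_0,z',a)$ and $(w_0,w',b)$
in which the leaf is $\{z_0=z'=w_0=w'=0\}$, and along it
$df=\alpha\,dz_0+\beta\,dw_0$. Evaluate $H$ at $z_0=t$, $z'=w_0=w'=0$. There
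$f=\alpha t+O(t^2)$, and the first derivatives of $f$ in $z',a,w',b$ are
$O(t)$. Consequently
\[
  \partial_{z_0}\log P-m_j/t\,,\qquad \partial_{z'}\log P\,,\qquad
  \partial_{w'}\log P\,,\qquad t\,\partial_{w_0}\log P
\]
are holomorphic in $(t,a,b)$, and $P/t^{m_j}$ tends to $U$. Multiply the rows
$z_0,z'$ and the column $w_0$ of $H$ by $t$. As $t\to0$ the result tends to
\[
  \begin{pmatrix}
    -m_j\beta/\alpha & * & 0\\
    0 & m_j(f_{z'w'})/\alpha & 0\\
    * & * & H(U)
  \end{pmatrix}.
\]
The block $(f_{z'w'})$ is invertible of size $r_j$. So the limit is invertible
exactly when $H(U)$ is, and the lemma follows.
\end{proof}

Both components in Example~\ref{Ex:flag} are degenerate of rank one.

\begin{cor}\label{C:ordinary}
If $X$ is rational and every $D_j$ is ordinary, then $X$ is a flag manifold.
\end{cor}

\begin{proof}
By Lemma~\ref{L:pole}, $H^{-1}$ lies in $H^0(T_X)\otimes H^0(T_{\bX})$. It is
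nondegenerate along $\Delta$, so $T_X$ is globally generated. A rational
homogeneous projective manifold is a flag manifold.
\end{proof}

When $A$ and $B$ are curves we pass to their normalizations. The direction of
$\eta$ then extends to a line subbundle, and $\alpha$ becomes a holomorphic
section of a line bundle, vanishing exactly where $\partial_zf$ does. A mixed
zero of $U$ would be a pole of $H(U)$, which gives the following.

\begin{lemma}\label{L:mixed}
If $D_j$ is degenerate of rank $n-2$, then on a general leaf neither
$\partial_zf_j$ nor any $f_i$ with $i\neq j$ vanishes along a mixed curve.
\end{lemma}

\subsection{Proof of Theorem~\ref{T:main}}

Sections~\ref{S:surfaces}, \ref{S:contracted}, and~\ref{S:threefolds} prove the
following theorem.

\begin{theorem}\label{T:low}
Let $X$ be unramified of dimension $n\leq3$. If a torus of dimension at least
$n-1$ acts effectively and isometrically on $X$, then $X$ is a flag manifold.
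\end{theorem}

We first deduce a statement in every dimension.

\begin{theorem}\label{T:nef}
If $X$ is unramified and has a sparse isometric action of a torus $T$, then $X$
is rational and $T_X$ is nef.
\end{theorem}

\begin{proof}
At a fixed point, a linear space of dimension $k\leq2$ contains at most $k+1$
weights. Indeed, the weights span a space of dimension at least two, so we
could otherwise add $2-k$ weights and obtain four in a plane.

Let $Y$ be a component of the fixed locus of a subtorus of codimension at most
two. It contains a $T$-fixed point $y$, and the weights of $T_yY$ span a space
of some dimension $k\leq2$. Then $\dim Y\leq k+1$, and a torus of dimension $k$
acts effectively on $Y$. By Lemma~\ref{L:fixed} and Theorem~\ref{T:low}, $Y$ is
a flag manifold. The source of a general one-parameter subgroup is such a $Y$,
so $X$ is rational.

Let $\Gamma\subset X$ be an invariant curve. A subtorus $T_1$ of codimension
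one fixes it pointwise, and $T_X|_\Gamma$ is the direct sum of its weight
subbundles $E_\beta$ for $T_1$. Given $\beta$, choose a subtorus
$T_2\subset\ker\beta$ of codimension two in $T$, and let $Y$ be the component
of its fixed locus that contains $\Gamma$. Then $E_\beta$ is a direct summand
of $T_Y|_\Gamma$, which is globally generated. Hence $T_X|_\Gamma$ is globally
generated.

It follows that the tautological bundle on $\P(T_X)$ has nonnegative degree on
every invariant curve. By the Borel fixed point theorem, applied to the Chow
variety, every curve in $\P(T_X)$ is algebraically equivalent to a sum of
invariant curves. So $T_X$ is nef.
\end{proof}

We use the following result without proof.

\begin{theorem}[Jiang and Li, Theorem 37.1 of~\cite{JL}]\label{T:JL}
Let $X$ be a rationally connected complex projective manifold such that
$H^1(\P^1,\gamma^*T_X)=0$ for every morphism $\gamma\colon\P^1\to X$. Then $X$
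is a flag manifold.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The manifold $X$ is Fano~\cite{Hul}. By Matsushima's theorem~\cite{Ma}, the
identity component of its isometry group is a maximal compact subgroup of
$\operatorname{Aut}^0(X)$. After conjugating the torus we may therefore assume
that it acts isometrically. Proposition~\ref{P:einstein} and
Theorems~\ref{T:nef} and~\ref{T:JL} show that $X$ is a flag manifold. A maximal
compact subgroup of $\operatorname{Aut}^0(X)$ is then transitive, so the metric
is homogeneous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:one}]
If four of the $n$ weights at a fixed point were coplanar, all $n$ would span a
space of dimension at most $n-2$. So $X$ is a flag manifold, by
Theorem~\ref{T:main} when $n\geq3$ and by Theorem~\ref{T:low} when $n\leq2$.
The difference between the dimension and the rank of the automorphism group is
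additive over the simple factors. For a flag manifold of a simple group it is
zero only for projective spaces, and one only for $Q^3$, $Q^4$, and $\Fl$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ADE}]
We may assume that $\dim X\geq2$. The weights at a fixed point of $X$ are
pairwise nonproportional roots of $G$. The roots that span a plane form a
system of type $A_1\times A_1$ or $A_2$, so at most three weights are coplanar.
The effective quotient of the maximal torus therefore acts sparsely.
\end{proof}

\section{Curves and surfaces}\label{S:surfaces}

We prove Theorem~\ref{T:low} for $n\leq2$, with some additional information
about $D$. Call a component a \emph{pencil} if it has the form
$\{\phi(z)=\phi'(w)\}$, where $\phi\colon X\to\P^1$ is a morphism with
connected fibers and $\phi'$ is $\overline{\phi}$ followed by an isomorphism
onto $\P^1$.

\begin{theorem}\label{T:surfaces}
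An unramified curve is $\P^1$. An unramified surface with a nontrivial
isometric action of $\C^*$ is $\P^2$ or $\P^1\times\P^1$. In each case every
component of rank zero is a pencil.
\end{theorem}

\begin{proof}
On a curve no component is contracted, so every $p_j$ equals $2$.
By~\eqref{Eq:classes}, $X=\P^1$ and there is a single component, of bidegree
$(1,1)$. It is a pencil.

Let $X$ be a surface as in the statement. Its source is a point or $\P^1$, so
$X$ is rational. Suppose that $D_1$ is degenerate. It has rank zero. Let
$A\times B$ be a general leaf. We claim that $L_j\cdot A=0$ for every component
$D_j$ of rank zero.

Let $A_c\times B_c$ be the one-parameter family of leaves of $D_j$. The general
slices of $D_j$ are unions of these curves, so $A_c$ and $B_c$ are numerically
positive multiples of $L_j$ and $\bL_j$. The same holds for $A$ and $B$ with
$L_1$. If $L_j\cdot A>0$, then $A_c$ meets $A$ and $B_c$ meets $B$. No point
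$z$ lies on all the $A_c$, for then $D_j$ would contain $\{z\}\times\bX$, and
likewise for the $B_c$. So we may choose points $z(c)\in A_c\cap A$ and
$w(c)\in B_c\cap B$ that both vary with $c$. They trace a mixed curve in
$A\times B$. If $j\neq1$, then $f_j$ vanishes on it. If $j=1$, then
$\partial_zf_1$ vanishes on it, because $D_{1,w(c)}$ contains the two curves
$A$ and $A_c$ through $z(c)$. Either case contradicts Lemma~\ref{L:mixed},
which proves the claim.

Taking $j=1$ gives $A^2=0$, and so $-K_X\cdot A\leq2$ by adjunction. On the
other hand, some $L_j\cdot A$ is positive, as $L$ is ample, and every such
$D_j$ has rank one and $p_j=3$. This contradicts~\eqref{Eq:classes}.

Thus all components are ordinary, and $X$ is $\P^2$ or $\P^1\times\P^1$ by
Corollary~\ref{C:ordinary}. Each $p_j$ is $2$ or $3$. On $\P^2$,
\eqref{Eq:classes} forces a single component, of rank one. On $\P^1\times\P^1$
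it forces all components to have rank zero, with $\sum L_j$ of bidegree
$(1,1)$. If there were only one component, its general slice $D_{1,w}$ would be
a single curve $A_c$. Then $w\mapsto D_{1,w}$ would have one-dimensional image,
which is impossible as $\bL_1$ would be ample. So there are two components, the
$L_j$ are the two rulings, and both components are pencils.
\end{proof}

\section{Contracted components}\label{S:contracted}

In the last two sections $X$ is an unramified threefold on which a
two-dimensional torus $T$ acts effectively and isometrically.
Theorem~\ref{T:surfaces} applies to the source of every one-parameter subgroup,
unless it is a point. In particular $X$ is rational. We prove the following.

\begin{theorem}\label{T:fibration}
Every component of rank zero is a pencil. If $D_j$ is degenerate of rank one,
then $W_j$ is a surface.
\end{theorem}

\subsection{Initial forms}

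Linearize $L_j$. The compact subtorus, acting diagonally, preserves $D_j$. It
fixes $f_j$, since $f_j(x,\bar x)\neq0$ at a fixed point $x$. Hence
$f_j=\sum_\chi f_\chi$ with
$f_\chi\in H^0(L_j)_\chi\otimes\overline{H^0(L_j)_\chi}$, and
\[
  t\ \longmapsto\ f_j(tz,w)\ =\ \sum_\chi \chi(t)\,f_\chi(z,w)
\]
is a Laurent polynomial on $T$. The complexified diagonal action also preserves
$D_j$, so $T$ permutes the first factors $A$ of the leaves.

Let $S\subset T$ be a one-parameter subgroup with source $Y$. Twist the
linearization so that $S$ acts trivially on $L_j|_Y$. Letting $\tau\to0$ shows
that every weight vector in $H^0(L_j)$ has nonnegative $S$-degree, that those
of positive degree vanish on $Y$, and that those of degree zero are pulled back
from $Y$ by $\rho$. So on $X^\circ\times\bX^\circ$,
\begin{equation}\label{Eq:initial}
  f_j(tz,w)\ =\ f_j\bigl(\rho(tz),\overline{\rho}(w)\bigr)
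  \ +\ \mbox{terms of positive $S$-degree}\,.
\end{equation}
The first term is not identically zero, as $f_j$ has no zero on $\Delta$.

We can now prove the first statement of Theorem~\ref{T:fibration}. If $r_j=0$,
the surfaces $A$ form a one-parameter family, so some $S\subset T$ preserves
each of them. Then $f_j(tz,w)$ has a single $S$-degree and equals the first
term of~\eqref{Eq:initial}. Thus $D_j$ is pulled back from a component of rank
zero for $Y$. By Theorem~\ref{T:surfaces} it is $\{\phi(z)=\phi'(w)\}$, where
$\phi$ is the composition of $\rho$ with a projection $Y\to\P^1$. This rational
function has irreducible general fibers. It has no base points, as $D_j$
contains no fiber $\{z\}\times\bX$. So $D_j$ is a pencil.

\subsection{Degenerate components of rank one}

Let $D_j$ be degenerate of rank one. Its leaves $A_c\times B_c$ are products of
curves, parametrized by a threefold $C$.

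\begin{lemma}\label{L:web}
Either the curves $A_c$ or the curves $B_c$ form a family of dimension two.
\end{lemma}

\begin{proof}
Fix a general $c\in C$ with leaf $A\times B$, and write $\theta=\kappa\,\theta_C$
with $\theta_C$ a contact form on $C$ near $c$. A vector $v\in T_cC$ induces
rational normal vector fields $v_A$ and $v_B$ along $A$ and $B$. At a general
point $(a,b)$ of the leaf, $(v_A(a),v_B(b))$ represents a tangent vector to
$D_j$ that lifts $v$. Evaluating $\theta$ on the lift of a fixed vector outside
the plane $V=\ker\theta_C$ shows that $\kappa=\alpha\,g(a)$ on the leaf, for a
nonzero rational $g$.

Choose nonzero rational normal fields $e$ along $A$ and $e'$ along $B$ that are
annihilated by $\partial_zf_j$ and $\partial_wf_j$. For $v\in V$ we have
\[
  v_A(a)\ =\ \langle\ell(a),v\rangle\,e\qquad\mbox{and}\qquad
  v_B(b)\ =\ \langle\ell'(b),v\rangle\,e'\,,
\]
where $\ell$ and $\ell'$ are rational maps to $V^*$. Evaluating $d\theta$ on the
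lifts of a suitably scaled basis of $V$ gives
\[
  \Lambda(e,e')\cdot\det\bigl(\ell(a),\ell'(b)\bigr)\ =\ \alpha\,g(a)\,.
\]
The factor $\Lambda(e,e')$ has no mixed poles, and $\alpha$ has no mixed zeros
by Lemma~\ref{L:mixed}. So the determinant has no mixed zeros, and one of the
maps $[\ell]$ and $[\ell']$ to $\P^1$ is constant. If $[\ell]$ is constant,
then $v_A=0$ for some $v\neq0$. As $c$ is general, the $A_c$ then form a family
of dimension at most two. They cover $X$, so the dimension is two. The other
case is symmetric.
\end{proof}

We prove the second statement of Theorem~\ref{T:fibration}. Since $r_j=1$ we
have $\dim W_j\geq2$. Suppose that $\dim W_j=3$, so that $z\mapsto D_{j,z}$ is
generically finite. Exchanging $X$ and $\bX$ if necessary, we may assume that
the $A_c$ form a family of dimension two.

No one-parameter subgroup of $T$, acting on the first factor, preserves $D_j$,
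for then $D_{j,z}$ would be constant on its orbits. Hence a general member $A$
of the family has finite stabilizer, and the general members are its translates
$tA$. For general $z$, the slice $D_{j,z}$ is swept out by those $B_c$ with
$z\in A_c$. If only one translate of $A$ passed through a general point,
$D_{j,z}$ would be constant along that translate. So there are at least two.

The map $T\times A\to X$ is dominant and generically finite. Choose two of its
local inverses over a small disc transverse to the free orbits, and extend them
equivariantly. This gives a connected invariant analytic open set
$\Omega\subset X$ and equivariant holomorphic maps
$\zeta_1,\zeta_2\colon\Omega\to T$ with
\[
  z\in\zeta_i(z)A\qquad\mbox{and}\qquad \zeta_1(z)A\ \neq\ \zeta_2(z)A\,.
\]

For general $w$, the set of $t\in T$ with $tA\subset D_{j,w}$ contains an
irreducible curve. Let $G_w$ be its equation. For $w$ in a small open set we
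may assume that $G_w$ has a constant Newton polygon and holomorphic
coefficients. This polygon is not a segment, since otherwise the curve would be
a coset of a one-parameter subgroup, and that subgroup would preserve $D_j$. As
$tz\in t\zeta_i(z)A$, the Laurent polynomial $G_w(t\zeta_i(z))$ divides
$f_j(tz,w)$.

Choose an edge of the polygon. Let $S$ be the one-parameter subgroup given by
its inner normal, $Y$ the source of $S$, and $\chi$ a primitive character
parallel to the edge. We shrink our open sets to lie in $X^\circ$ and
$\bX^\circ$. The terms of $G_w$ on the edge form a monomial times a polynomial
in $\chi$, which has a nonzero root $\omega(w)$. Initial forms are
multiplicative, so by~\eqref{Eq:initial} each of the two hypersurfaces
\[
  \chi(\zeta_i(z))\ =\ \omega(w)\,,\qquad i=1,2\,,
\]
lies in the zero set of $f_j(\rho(z),\overline{\rho}(w))$. Each is therefore
locally the preimage of a component of the polar divisor of $Y$. The form of
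the equation shows that this component has rank zero, so it is a pencil
$\{\phi_i=\phi_i'\}$ by Theorem~\ref{T:surfaces}. Comparing conormal directions
gives
\[
  d(\chi\circ\zeta_i)\wedge d(\phi_i\circ\rho)\ =\ 0\qquad\mbox{and}\qquad
  d\omega\wedge d(\phi_i'\circ\overline{\rho})\ =\ 0\,,
\]
with $d\omega\neq0$. By the second equation, $\phi_1$ and $\phi_2$ have the
same fibers. By the first, $d\log(\chi\circ\zeta_1)$ and
$d\log(\chi\circ\zeta_2)$ are then proportional. They agree and are nonzero
along the orbits of $T$, so they are equal.

Thus $\chi(\zeta_2\zeta_1^{-1})$ is constant. Using two nonparallel edges, we
find that $t_0=\zeta_2\zeta_1^{-1}$ is constant. The points $\zeta_1(z)^{-1}z$
fill an open subset of $A$ and lie in $t_0A$. Hence $t_0A=A$ and
$\zeta_1(z)A=\zeta_2(z)A$. This contradiction completes the proof of
Theorem~\ref{T:fibration}.

\section{Threefolds}\label{S:threefolds}

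We complete the proof of Theorem~\ref{T:low}. There are three possibilities.
\begin{enumerate}
 \item Every component is ordinary.
 \item Some component is degenerate of rank one.
 \item There are degenerate components, and all have rank zero.
\end{enumerate}
Corollary~\ref{C:ordinary} settles the first. After a calculation with binary
forms, we show that $X$ is a flag manifold in the second case and that the
third does not occur.

\subsection{Binary forms}

Let $l,l'\in\C^2$ and $y=(y_1,y_2)=l-l'$.

\begin{lemma}\label{L:binary}
Let $Q$ be a nonzero form in $y$ of degree $M$.
\begin{enumerate}
 \item If $Q$ has constant coefficients and at least two distinct linear
  factors, then $\det H(Q)\not\equiv0$ in the variables $z=l$ and $w=l'$.
 \item Suppose that the coefficients of $Q$ are holomorphic functions of
  $(s,s')$ near a point $(s_0,s_0)$, and that $(y_1-sy_2)(y_1-s'y_2)$ divides
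  $Q$. Then $\det H(Q)\not\equiv0$ in the variables $z=(l,s)$ and $w=(l',s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q(t,1)=c\prod(t-\lambda_i)^{k_i}$ with distinct $\lambda_i$, and set
$\psi=\log Q(t,1)$. We evaluate at $y=(t,1)$. In the basis $(1,0),(t,1)$, the
Euler relation shows that the Hessian of $\log Q$ in $y$ has rows
$(\psi_{tt},-\psi_t)$ and $(-\psi_t,-M)$. In~(1) the determinant is thus
$-(M\psi_{tt}+\psi_t^2)$. It has a double pole at $\lambda_i$ with coefficient
$k_i(M-k_i)\neq0$.

In~(2) the determinant is
\[
  \det\begin{pmatrix}\psi_{tt}&-\psi_t&\psi_{ts'}\\-\psi_t&-M&0\\
        \psi_{ts}&0&\psi_{ss'}\end{pmatrix}
  \ =\ M\psi_{ts}\psi_{ts'}-\psi_{ss'}(M\psi_{tt}+\psi_t^2)\,.
\]
Suppose that it vanishes. The coefficient of $(t-\lambda_i)^{-4}$ is
$k_i^3\,\partial_s\lambda_i\,\partial_{s'}\lambda_i$, so each root depends on
at most one of $s$ and $s'$. Hence $\psi_{ss'}=(\log c)_{ss'}$. Let $R(t,s')$
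be the product of the factors $(t-\lambda_i)^{k_i}$ that involve $s'$. Its
coefficients are meromorphic in $s'$, and it is divisible by $t-s'$. Let $k$ be
the multiplicity of the root $s$, so that $0<k<M$. The vanishing of the
coefficient of $(t-s)^{-2}$ says that
\[
  \partial_s\partial_{s'}\log\bigl(c^{M-k}\,R(s,s')^M\bigr)\ =\ 0\,.
\]
This is impossible, because $c$ is holomorphic and $R(s,s')$ vanishes along
$s=s'$.
\end{proof}

\subsection{A degenerate component of rank one}

Let $D_1$ be degenerate of rank one. By Theorem~\ref{T:fibration} it is the
preimage of a threefold $C_1\subset W_1\times\bW_1$. Its general leaf is
$A\times B=A_p\times B_q$, where $(p,q)\in C_1$ and $A_p$ and $B_q$ are the
fibers of $\pi_1$ and $\overline{\pi}_1$. These are smooth curves with trivial
normal bundle.

Call $D_j$ \emph{horizontal} if $L_j\cdot A>0$, or equivalently
$\bL_j\cdot B>0$. There is a horizontal component, as $L$ is ample. A
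horizontal pencil would cut a mixed curve on $A\times B$, contrary to
Lemma~\ref{L:mixed}. So a horizontal component is either ordinary with
$p_j\geq3$, or degenerate of rank one.

By Lemma~\ref{L:mixed}, for $j\neq1$ the divisor of $f_j$ on $A\times B$ is a
sum of fibers of the two projections. Let $n_j(a)$ be the multiplicity of
$\{a\}\times B$ in it, and set $n(a)=\sum_{j\neq1}p_j\,n_j(a)$.
By~\eqref{Eq:classes} and adjunction,
\begin{equation}\label{Eq:count}
  \sum_{a\in A}n(a)\ =\ \sum_j p_j\,L_j\cdot A\ =\ -K_X\cdot A\ \leq\ 2\,.
\end{equation}
Call $a$ \emph{special} if some $n_j(a)$ is positive. If only ordinary
components contribute at a special point $a$, then $n(a)\geq3$.

\begin{lemma}\label{L:special}
If $n_2(a)>0$ for a degenerate component $D_2\neq D_1$, then $n(a)\geq4-p_1$.
\end{lemma}

\begin{proof}
The component $D_2$ is horizontal of rank one, so it is the preimage of a
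threefold $C_2\subset W_2\times\bW_2$. A hypersurface in a product of surfaces
that is locally covered by products of curves has vanishing Levi form. So
neither $C_1$ nor $C_2$ is covered in this way.

As $(p,q)$ is general, $a=a(p,q)$ is holomorphic on an open subset of $C_1$,
and the numbers $n_j(a)$ are constant there. We first show that this map is a
local isomorphism from $C_1$ to $X$. The curves
$\Gamma_q=\overline{\pi}_2(B_q)$ sweep out an open subset of $\bW_2$, and
\[
  \{\pi_2(a(p,q))\}\times\Gamma_q\ \subset\ C_2\,.
\]
If $\pi_2(a(p,q))$ varied with $p$, then $C_2$ would be locally covered by
products of curves. So $\pi_2(a(p,q))=\sigma(q)$. The map $\sigma$ is not
constant, as $C_2$ contains no fiber over $W_2$. Hence
$\pi_2^{-1}(\sigma(q))$ has dimension one for general $q$. Its image under
$\pi_1$ contains the germ of the curve $\{p:(p,q)\in C_1\}$. If $\sigma$ had
one-dimensional fibers, this germ would be constant along them, and $C_1$ would
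be locally covered by products of curves. So $\sigma$ is a local isomorphism.
Since $(\pi_1,\pi_2)(a(p,q))=(p,\sigma(q))$, so is $a$.

Put $l=\sigma^{-1}\circ\pi_2$ near $a$ and $l'=\overline{\pi}_1$ near $B$. Both
take values in a chart of $\bW_1$, which we center at $q$. The locus
\[
  \Sigma\ =\ \{l=l'\}
\]
has codimension two and is swept out by the curves $\{a(p,q)\}\times B_q$. It
lies in $D_1\cap D_2$ and dominates both $C_1$ and $C_2$.

No further degenerate component $D_3$ contains $\Sigma$. Otherwise the argument
above shows that $\pi_3$ is a function of $l$, so $\pi_3$ and $\pi_2$ have the
same general fibers. As $\Sigma$ dominates $C_2$, this gives $D_3=D_2$.

Along $\Sigma$, the differentials $df_1$ and $df_2$ are linear forms in
$y=l-l'$. The direction of $df_1$ is that of $\partial_wf_1$. It depends only
on $z$, and it is nonconstant on the curve $l=0$ because $r_1=1$. The direction
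of $df_2$ is that of $\partial_zf_2$. It depends only on $w$, and it is a
nonconstant rational function on the complete curve $B$ because $r_2=1$. So we
may choose $b\in B$ at which the two directions agree, and $b$ is a general
point of $B$ since $p$ is general. The two slopes complete $l$ and $l'$ to
coordinates $(l,s)$ at $a$ and $(l',s')$ at $b$, with $s(a)=s'(b)$. Up to
units, the linear terms of $f_1$ and $f_2$ along $\Sigma$ are
\[
  y_1-sy_2\qquad\mbox{and}\qquad y_1-s'y_2\,.
\]
The curve $A$ is transverse to the fiber of $l$, and its tangent is annihilated
by the first form. It is not annihilated by the second when $s'\neq s$. So
$n_2(a)=1$.

Let $M=\mult_\Sigma P$, and replace $(l,l')$ by $(\epsilon l,\epsilon l')$. As
$q$ is general, $\epsilon^{-M}P$ tends to a nonzero form $Q$ in $y$ as
$\epsilon\to0$, and $Q$ satisfies the hypotheses of Lemma~\ref{L:binary}(2). By
the chain rule $\epsilon^4\det H$ tends to $\det H(Q)$, which is nonzero. Since
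$\det H$ is a unit times $\prod f_j^{-p_j}$, we obtain
\[
  \sum_j p_j\mult_\Sigma D_j\ =\ 4\,.
\]
Here $D_1$ and $D_2$ have multiplicity one. Every other component containing
$\Sigma$ has $p_j>0$ and $\mult_\Sigma D_j\leq n_j(a)$. Thus $4\leq p_1+n(a)$.
\end{proof}

By Lemma~\ref{L:pole} we have $p_1\leq2$. So every special point has
$n(a)\geq2$, and~\eqref{Eq:count} forces a single special point, with $n(a)=2$.
A degenerate component $D_2$ contributes at this point, and $p_1=2$.

As $D_1$ was arbitrary, every degenerate component of rank one has pole order
two. All horizontal components therefore have $p_j\geq2$, and
by~\eqref{Eq:count} the only one is $D_2$. The fibrations $\pi_1$ and $\pi_2$
are different, so by symmetry $D_1$ is the only component horizontal for
$\pi_2$. For a third component $D_j$, the map $\pi_j$ would be constant on the
general fibers of both. In the chart $a\colon C_1\to X$ their tangent lines
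span a contact distribution, so $\pi_j$ would be constant, which it is not.

Hence $-K_X=2(L_1+L_2)$, and this is ample because $m_1L_1+m_2L_2$ is ample and
both classes are nef. Thus $X$ is a del Pezzo threefold of Picard number at
least two. These are $\Fl$, $(\P^1)^3$, and the blowup of $\P^3$ at a
point~\cite[Theorem~3.3.1]{IP}. The last has only one fibration onto a surface.
So $X$ is a flag manifold.

\subsection{Degenerate components of rank zero}

Suppose that $D_1$ is degenerate and that every component of positive rank is
ordinary, so that its pole order is at least three. By
Theorem~\ref{T:fibration}, each component $D_j$ of rank zero is a pencil
$\{\phi_j=\phi_j'\}$. A general leaf of $D_1$ is a product $F\times F'$ of
smooth fibers of $\phi_1$ and $\phi_1'$, and its residual is
$U=\prod_{j\neq1}f_j^{m_j}$.

There are no pencils $D_2$ and $D_3$ with $\phi_1,\phi_2,\phi_3$ algebraically
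independent. Otherwise $l=(\phi_2,\phi_3)$ and $l'=(\phi_2',\phi_3')$ map $F$
and $F'$ onto $\P^1\times\P^1$, and they are local coordinates over a general
common value. Center them there and scale them by $\epsilon$. The leading term
of $U$ is a binary form in $y=l-l'$ divisible by $y_1y_2$. By
Lemma~\ref{L:binary}(1), $\det H(U)\not\equiv0$, although $D_1$ is degenerate.

Next suppose that a pencil $D_2$ has $\phi_2$ independent of $\phi_1$. Let $A$
be a component of a general fiber of $(\phi_1,\phi_2)$, so that
$-K_X\cdot A\leq2$. By the previous paragraph every component with
$L_j\cdot A>0$ has positive rank, and so $p_j\geq3$. This
contradicts~\eqref{Eq:classes}.

All pencils are therefore constant on $F$. By~\eqref{Eq:classes}, $-K_F$ is
ample and has degree at least three on every curve. So $F=\P^2$, and exactly
one component, say $D_2$, is nontrivial on $F$. It has $L_2|_F=\calO(1)$ and
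$p_2=3$, and hence $r_2=1$.

Trivialize the two fibrations near general fibers, with base coordinates $s$
and $s'$ and homogeneous fiber coordinates $x$ and $x'$. Then
\[
  f_2\ =\ x^{\mathsf T}E(s,s')\,x'
\]
for a $3\times3$ matrix $E$. This bilinear form is nondegenerate on
$F\times\overline{F}$, as $P$ restricts there to a power of $f_2$ and induces a
metric on $F$. So it is nondegenerate on a general pair of fibers. At such a
pair, change $x$ by a matrix depending on $s$ and $x'$ by a matrix depending on
$s'$, so that $E=I$ and $E_s=E_{s'}=0$ at the given point. The Levi form at a
point with $x^{\mathsf T}x'=0$ is then the direct sum of a nonzero term from
the fibers and the term $x^{\mathsf T}E_{ss'}x'$. As $r_2=1$, the matrix
$E_{ss'}$ is scalar. These changes of frame conjugate
$\partial_{s'}(E_sE^{-1})$, which is therefore scalar in every frame.

So the traceless part of $E_sE^{-1}$ depends only on $s$. In particular it is
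holomorphic near the pair of fibers that forms a general leaf of $D_1$, and a
change of $x$ removes it there. Now $E_s$ is a scalar multiple of $E$, so the
class of $E$ in the projective space of matrices does not depend on $s$. As
$s'$ is general, this class is invertible. Hence $f_2$ is a nondegenerate
bilinear form on a general leaf $F\times F'$. But $U$ is a constant multiple of
$f_2^{m_2}$, so $D_1$ is ordinary. This contradiction excludes the third case
and completes the proof of Theorem~\ref{T:low}.

\end{document}
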